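\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\D}{\partial_t^{\alpha}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[H\"older regularity from the maximum principle]
{H\"older regularity from the maximum principle for a nonlocal equation with a
fractional time derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Allen--Caffarelli--Vasseur H\"older regularity
theorem for equations with a Caputo time derivative and a measurable symmetric
jump kernel. The solution is approximated uniformly, at a geometric rate, by
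explicit averages of itself, and the error is controlled by a maximum
principle. The constants are independent of the order of the time derivative.
\end{abstract}

\maketitle

\section{Introduction}
A random walk with long jumps and long waiting times leads to a diffusion
equation that is nonlocal in both variables. The jumps produce an integral
operator in space, and the waiting times produce a fractional derivative in
time, see \cite{mk00}. When the medium is irregular, the jump kernel can only be
assumed to be measurable.

The equation considered here is
\begin{equation} \label{e:first}
 {}^c_0D_t^{\alpha} w(t,x)=\int_{\R^n}[w(t,y)-w(t,x)]K(t,x,y)\,dy+f(t,x)
\end{equation}
in $(0,T)\times\R^n$, with initial datum $w_0$. The operator on the left is the
Caputo derivative of order $0<\alpha<1$. The kernel is measurable and symmetric
in $x$ and $y$, and for some $0<\sigma<2$ and $\Lambda\geq1$ it satisfies
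\begin{equation} \label{e:elliptic}
 \Lambda^{-1}\chi_{\{|x-y|\leq3\}}\leq K(t,x,y)\,|x-y|^{n+\sigma}\leq\Lambda.
\end{equation}

Allen, Caffarelli and Vasseur \cite{acv16} proved that weak solutions of
\eqref{e:first} with $f\in L^\infty$ are H\"older continuous. Their theorem was
preceded by that of Caffarelli, Chan and Vasseur \cite{ccv11} for the ordinary
time derivative, and by that of Zacher \cite{z13} for local diffusion with a
fractional time derivative. The proof in \cite{acv16} discretizes time and
establishes both De Giorgi lemmas. The first needs Sobolev embeddings in each
variable and an interpolation between them, and the second needs a chain of five
barriers. The oscillation is then reduced scale by scale while the growth of the
rescaled solutions at infinity is kept under control. Since then, Jia, Peng and
Yang \cite{jpy17} have obtained a weak Harnack inequality for equations of this
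type, and Ma, Xiong and Zhang \cite{mxz24} have proved local H\"older estimates
by De Giorgi's method with tails in space and in time.

We give a proof that uses no second De Giorgi lemma, no logarithmic or Harnack
estimate, no Sobolev embedding in time, no tail estimates and no discretization.
It consists of a maximum principle, an algebraic identity and an induction.

\subsection{Overview of the main result}
Theorem \ref{t:holder} asserts that, away from the initial time, every weak
solution has the modulus of continuity
\[
 C\left(|t-s|^{\alpha}+|x-y|^{\sigma}\right)^{\beta}.
\]
The exponent $\beta$ depends only on $n,\sigma,\Lambda$, and the estimate is
uniform as $\alpha\to1$. The estimates of \cite{acv16} degenerate in this limit.

The idea is to remove from $K$ a multiple of the characteristic function of a
ball of radius $r$. What is left is still an elliptic kernel, and the piece that
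was removed brings into the equation the average $A_ru$ of the solution $u$ over
balls of radius $r$. This average is Lipschitz in $x$. Given any approximation
$g$ of $u$, we obtain a new one $\tilde g$ by solving, for each $x$, the
fractional ordinary differential equation
\[
 \D\tilde g+M\tilde g=M\left[(1-\delta)g+\delta A_ru\right],
 \qquad \delta M\sim r^{-\sigma}.
\]
The maximum principle shows that the uniform error is multiplied by $1-\delta$,
up to a loss caused by the oscillation of $\tilde g$ in $x$. The relative loss
is of order $\delta^{3/2}$, so for small $\delta$ the error decreases. Repeating
this at smaller and smaller scales proves the theorem.

Several ingredients are borrowed. Removing a bounded part of a jump kernel is
Meyer's construction \cite{m75}, used for instance in \cite{bbck09}, and the
factor $1-\delta$ is in the spirit of Doeblin's minorization argument. An
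ordinary differential equation driven by spatial information on the solution was
used by Silvestre \cite{s11} to build a barrier in an oscillation lemma, and
Allen \cite{a16} used that device with fractional time derivatives. These two
papers, which treat viscosity solutions of nondivergence equations, are the
closest in method to this one. The maximum principle is proved by the truncation
method of De Giorgi and Stampacchia \cite{s65}, with the lower bound for the
energy that appears in \cite[Lemma 6.1]{dpv12}. Justifying nonlinear test
functions by regularization in time and convexity follows Zacher \cite{z08}; see
also \cite{a17}. The cut-off in time comes from the higher regularity argument
of \cite{acv16}, and deducing H\"older continuity from a rate of approximation
goes back to Bernstein. Our contribution is the approximation scheme of Lemma
\ref{l:step}. No result from these papers is assumed.

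\subsection{Outline}
The paper is arranged as follows.

- Section \ref{s:caputo} defines weak solutions and treats the scalar equation
$\D g+Mg=MG$.

- Section \ref{s:max} contains the maximum principle.

- Section \ref{s:approx} shows how to improve an approximation of a solution.

- Section \ref{s:holder} iterates this improvement and proves the theorem.

- The appendix checks that solutions of finite energy with bounded data are
bounded.

\subsection{Notation}
These conventions hold in every section.
\begin{itemize}
 \item $Q$ - the set $(-\infty,T)\times\R^n$, where $0<T<\infty$ and $n\geq1$.
 \item A function is \emph{causal} if it vanishes for $t<0$. We extend $w$ and
 $f$ to be causal. The values of $K$ for $t<0$ play no role.
 \item $\|\cdot\|$ - the $L^\infty$ norm.
 \item $\Delta_zg(t,x):=g(t,x+z)-g(t,x)$. We call $g$ \emph{Lipschitz in $x$} if
 $\|\Delta_zg\|/|z|$ is bounded.
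 \item $\V$ - the bounded causal functions on $Q$ that lie in
 $L^2(0,T;H^{\sigma/2}(B))$ for every ball $B$.
 \item $X_B$ - the functions in $H^{\sigma/2}(\R^n)$ that vanish outside the
 ball $B$.
 \item $c,C,C_1,C_2$ - positive constants that depend only on
 $n,\sigma,\Lambda$.
\end{itemize}

\section{Caputo Derivative} \label{s:caputo}
For an integrable causal function $g$ on $(-\infty,T)$ and $\gamma>0$, let
\[
 I^{\gamma}g(t):=\frac1{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}g(t-s)\,ds,
 \qquad \D g:=\frac{d}{dt}I^{1-\alpha}g,
\]
where the derivative is a distribution on $(-\infty,T)$. The rule
$I^{\gamma}I^{\gamma'}=I^{\gamma+\gamma'}$ gives $\D I^\alpha g=g$. The Caputo
derivative of a function with initial value $g_0$ is
$\D(g-g_0\chi_{\{t>0\}})$. If $g$ is smooth and causal, an integration by parts
gives
\begin{equation} \label{e:marchaud}
 \D g(t)=c_\alpha\int_0^\infty\frac{g(t)-g(t-s)}{s^{1+\alpha}}\,ds,
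 \qquad c_\alpha:=\frac{\alpha}{\Gamma(1-\alpha)}.
\end{equation}
Hence $\D g\geq0$ at a maximum point of $g$. Also, for any constant $k\geq0$,
the convexity of $\xi\mapsto(\xi-k)_+^2$ and \eqref{e:marchaud} give
\begin{equation} \label{e:convex}
 \tfrac12\,\D\left[(g-k)_+^2\right]\leq(g-k)_+\,\D g.
\end{equation}
To use these facts for rough $g$ we mollify in time. We write
$g_\e:=\zeta_\e*g$, where $\zeta_\e\in C_c^\infty(0,\e)$ is nonnegative with
integral one. Then $g_\e$ is causal and smooth on $(-\infty,T]$, and
$\D g_\e=(\D g)_\e$ because convolutions commute.

The spatial operator $L$ is defined at each time by
\[
 \langle Lu,v\rangle=\B(u,v):=\frac12\int_{\R^n}\int_{\R^n}
 K(t,x,y)[u(x)-u(y)][v(x)-v(y)]\,dx\,dy.
\]
If $u\in\V$, then $Lu\in L^2(0,T;X_B')$ for every ball $B$. Indeed, for
$v\in X_B$ the integral over $2B\times2B$ is controlled by the Cauchy--Schwarz
inequality, and the rest by a multiple of $\|u\|\,\|v\|_{L^1}$.

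Let $f$ and $w_0$ be bounded. A \emph{weak solution} of \eqref{e:first} is a
function $w$, belonging either to $\V$ or to $L^2(0,T;H^{\sigma/2}(\R^n))$, such
that
\begin{equation} \label{e:weak}
 \D w+Lw=f+\frac{w_0(x)}{\Gamma(1-\alpha)}\,t^{-\alpha}\chi_{\{t>0\}}
\end{equation}
in the sense of distributions on $Q$. No regularity in time is required.

\begin{remark}
This definition includes the solutions of \cite{acv16}. If one writes out the
fractional derivative of the test function $\phi\in C_c^\infty(Q)$ in the weak
formulation of \cite[Section 2]{acv16}, the terms coming from the time
derivative add up to
\[
 \int_{\R^n}\int_0^T\left(\alpha\,w(t,x)\int_0^\infty
 \frac{\phi(t,x)-\phi(t+s,x)}{s^{1+\alpha}}\,ds
 -\frac{w_0(x)\phi(t,x)}{t^{\alpha}}\right)dt\,dx .
\]
By the adjoint form of \eqref{e:marchaud}, that formulation implies
\eqref{e:weak}, up to constant factors in $K$ and $f$. Boundedness of the
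solution is implicit in the H\"older theorem of \cite{acv16}, whose proof begins
by dividing by its $L^\infty$ norm. For solutions of finite energy we prove it
in the appendix.
\end{remark}

The next two lemmas concern functions of time alone.

\begin{lemma} \label{l:scalar}
Let $M>0$ and $b\geq0$ be constants. If $Y$ is integrable and causal, and
$\D Y+MY\leq b$ on $(-\infty,T)$, then $Y\leq b/M$ almost everywhere.
\end{lemma}

\begin{proof}
The function $Y_\e$ satisfies the same inequality pointwise. It attains its
maximum over $(-\infty,T]$, and at that point $\D Y_\e\geq0$. Thus
$Y_\e\leq b/M$, and we let $\e\to0$.
\end{proof}

\begin{lemma} \label{l:resolvent}
For $M>0$ and a bounded causal function $G$, let
\[
 g=P_MG:=-\sum_{i\geq1}(-M)^iI^{i\alpha}G .
\]
Then $g$ is causal, $\D g+Mg=MG$, and
\[
 \|g\|\leq\|G\|,\qquad |g(t)-g(s)|\leq 8M\|G\|\,|t-s|^{\alpha}.
\]
\end{lemma}

\begin{proof}
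The series converges uniformly, since
$\|I^{i\alpha}G\|\leq T^{i\alpha}\|G\|/\Gamma(1+i\alpha)$. Its sum satisfies
$g=MI^\alpha(G-g)$, which gives the equation. Lemma \ref{l:scalar} applied to
$\pm g$ gives $\|g\|\leq\|G\|$. Finally, the $L^1(\R)$ distance between the
kernel of $I^\alpha$ and its translate by $h>0$ equals
$2h^\alpha/\Gamma(1+\alpha)\leq4h^\alpha$, and $\|G-g\|\leq2\|G\|$.
\end{proof}

On functions of $(t,x)$ we let $P_M$ act in $t$ for each fixed $x$.

\section{The Maximum Principle} \label{s:max}
Since $K$ is only measurable, $Lg$ need not be bounded even when $g$ is smooth.
We therefore need a maximum principle that allows such a term. For $g$ bounded
and Lipschitz in $x$, define the seminorm
\[
 [g]:=\left(\int_{\R^n}\frac{\|\Delta_zg\|^2}{|z|^{n+\sigma}}\,dz\right)^{1/2}.
\]
Because $0<\sigma<2$, for any $b,r>0$,
\begin{equation} \label{e:semi}
 \|\Delta_zg\|\leq b\min\{1,|z|/r\}\ \text{ for all }z
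 \quad\Longrightarrow\quad [g]\leq Cb\,r^{-\sigma/2}.
\end{equation}

\begin{lemma} \label{l:max}
Assume that $K$ is symmetric and
$(2\Lambda)^{-1}\leq K|x-y|^{n+\sigma}\leq\Lambda$ for all $x\neq y$. Let $M>0$,
let $F$ be bounded, and let $e,g\in\V$ with $g$ Lipschitz in $x$. If
\[
 \D e+Me+L(e+g)=F\quad\text{in }Q,
\]
then
\[
 \|e\|\leq\frac{\|F\|}{M}+C\frac{[g]}{\sqrt M}.
\]
\end{lemma}

It will be important that the coefficient of $\|F\|/M$ is exactly one.

\begin{proof}
Let $k_0:=\|F\|/M$ and $S:=\esssup_Qe-k_0$. Since we may change the signs of
$e,g,F$, it is enough to show that $S\leq C[g]/\sqrt M$, and we may assume
$S>0$. Given $x_0\in\R^n$ and $R>0$, set
\[
 \psi(x):=S\min\left\{1,\left(\frac{|x-x_0|}{R}-1\right)_+\right\},\qquad
 B:=B_{2R}(x_0),\qquad N:=[g]+[\psi].
\]
By \eqref{e:semi}, $0<N\leq[g]+CSR^{-\sigma/2}$. For $k\geq k_0$ let
\[
 v:=(e-k-\psi)_+,\qquad E_k(t):=\{x:v(t,x)>0\},\qquad
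 Y(t):=\int_{\R^n}v^2\,dx.
\]
The function $v$ is causal. It vanishes outside $B$, where $k+\psi\geq k_0+S$.

\textbf{First step: The energy inequality.} We claim that, in the sense of
distributions on $(-\infty,T)$,
\begin{equation} \label{e:energy}
 \D Y+2MY+\B(v,v)\leq\Lambda N^2|E_k(t)|.
\end{equation}
Write the equation as $\D e=H$, where $H:=F-Me-L(e+g)\in L^2(0,T;X_B')$. For
every $t$ we have $\int\phi\,\D e_\e\,dx=\langle H_\e,\phi\rangle$, first for
$\phi\in C_c^\infty(\R^n)$ and then, by mollifying $\phi$, for $\phi\in X_B$. We
take $\phi=v^\e(t)$, where $v^\e:=(e_\e-k-\psi)_+$ also vanishes outside $B$.
Applying \eqref{e:convex} for each $x$ gives
\[
 \tfrac12\,\D\int(v^\e)^2\,dx\leq\langle H_\e,v^\e\rangle .
\]
As $\e\to0$, we have $H_\e\to H$ in $L^2(0,T;X_B')$. The functions $v^\e$
converge to $v$ in $L^2(Q)$ and are bounded in $L^2(0,T;X_B)$, so they converge
weakly in the latter space. Therefore
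\begin{equation} \label{e:chain}
 \tfrac12\,\D Y\leq\langle H,v\rangle=\int(F-Me)v\,dx-\B(e+g,v).
\end{equation}
Where $v>0$ we have $F-Me\leq M(k-e)\leq-Mv$, so the first term on the right is
at most $-MY$. For the second, the inequality
$(\xi-\xi')(\xi_+-\xi'_+)\geq(\xi_+-\xi'_+)^2$ gives
\[
 \B(e+g,v)=\B(e-k-\psi,v)+\B(g+\psi,v)\geq\B(v,v)-|\B(g+\psi,v)|.
\]
Only pairs $(x,y)$ with at least one point in $E_k(t)$ contribute to the last
term. By symmetry and the Cauchy--Schwarz inequality,
\[
 |\B(g+\psi,v)|\leq\left(\Lambda N^2|E_k(t)|\right)^{1/2}\B(v,v)^{1/2}
 \leq\tfrac12\Lambda N^2|E_k(t)|+\tfrac12\B(v,v).
\]
Inserting these bounds in \eqref{e:chain} proves \eqref{e:energy}.

\textbf{Second step: Halving the level sets.} Suppose that $m>0$ and
$|E_k(t)|\leq m$ for almost every $t$. For any $x$, at least half of the ball of
measure $2m$ centered at $x$ lies outside $E_k(t)$, and on this ball
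$K(t,x,\cdot)\geq cm^{-1-\sigma/n}$. Hence
\[
 \B(v,v)\geq\int_{E_k(t)}v^2(t,x)\int_{\R^n\setminus E_k(t)}K(t,x,y)\,dy\,dx
 \geq cm^{-\sigma/n}Y .
\]
By \eqref{e:energy}, Lemma \ref{l:scalar} and the inequality between the
arithmetic and geometric means,
\[
 Y\leq\frac{\Lambda N^2m}{2M+cm^{-\sigma/n}}
 \leq C_1N^2M^{-1/2}m^{1+\sigma/(2n)} .
\]
Since $h^2|E_{k+h}(t)|\leq Y(t)$, it follows that for almost every $t$
\begin{equation} \label{e:half}
 |E_{k+h}(t)|\leq m/2,\qquad\text{where }\
 h:=\sqrt{2C_1}\,NM^{-1/4}m^{\sigma/(4n)}.
\end{equation}

\textbf{Third step: The choice of $R$.} We apply \eqref{e:half} repeatedly,
starting from $k=k_0$ and $m=|B|$. The measures tend to zero, and the increments
$h$ form a convergent geometric series. Thus, almost everywhere,
\[
 e-\psi\leq k_0+CNM^{-1/4}R^{\sigma/4}.
\]
Now $\psi=0$ in $B_R(x_0)$, and $x_0$ is arbitrary. Recalling the bound for $N$,
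we obtain
\[
 S\leq C_2\left((MR^\sigma)^{1/4}\frac{[g]}{\sqrt M}
 +(MR^{\sigma})^{-1/4}S\right).
\]
Choosing $R$ so that $(MR^\sigma)^{1/4}=2C_2$ gives $S\leq4C_2^2[g]/\sqrt M$.
\end{proof}

\section{The Approximation Lemma} \label{s:approx}
Throughout this section we assume that
\begin{equation} \label{e:full}
 \Lambda^{-1}\leq K(t,x,y)\,|x-y|^{n+\sigma}\leq\Lambda
 \quad\text{for all }x\neq y,
\end{equation}
and that $u\in\V$ solves, with $f$ bounded,
\begin{equation} \label{e:u}
 \D u+Lu=f\quad\text{in }Q.
\end{equation}
Let $A_rG(t,x)$ be the mean value of $G(t,\cdot)$ over $B_r(x)$. Both $A_r$ and
$P_M$ commute with $\Delta_z$ and do not increase $\|\cdot\|$. Consequently they
increase neither $[\,\cdot\,]$ nor the Lipschitz constant in $x$. Estimating the
symmetric difference of two balls, and then using \eqref{e:semi}, we also have
for every bounded $G$
\begin{equation} \label{e:average}
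 \|\Delta_zA_rG\|\leq C\|G\|\min\{1,|z|/r\},\qquad
 [A_rG]\leq Cr^{-\sigma/2}\|G\|.
\end{equation}

\begin{lemma} \label{l:step}
Given $M>0$ and $0<\delta<1$, define $r$ by
\begin{equation} \label{e:r}
 \delta M=\frac{|B_1|}{2\Lambda}\,r^{-\sigma}.
\end{equation}
Let $g\in\V$ be Lipschitz in $x$. Then
\[
 \tilde g:=P_M\big((1-\delta)g+\delta A_ru\big)
\]
belongs to $\V$, is Lipschitz in $x$, and satisfies
\begin{align}
 [\tilde g]&\leq[g]+C\delta^{3/2}\sqrt M\,\|u-g\|, \label{e:step1}\\
 \|u-\tilde g\|&\leq(1-\delta)\|u-g\|+\frac{\|f\|}{M}
 +C\frac{[\tilde g]}{\sqrt M}. \label{e:step2}
\end{align}
\end{lemma}

\begin{proof}
By the remarks above, $\tilde g$ is bounded, causal and Lipschitz in $x$, so it
lies in $\V$. Writing $A_ru=A_rg+A_r(u-g)$ and using \eqref{e:average}, we get
\[
 [\tilde g]\leq(1-\delta)[g]+\delta[A_rg]+\delta[A_r(u-g)]
 \leq[g]+C\delta r^{-\sigma/2}\|u-g\|.
\]
This is \eqref{e:step1}, because $r^{-\sigma/2}=C\sqrt{\delta M}$.

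Next let $\tilde L$ be the operator with the symmetric kernel
\[
 \tilde K:=K-\frac{\delta M}{|B_r|}\chi_{\{|x-y|<r\}}
 =K-\frac{r^{-n-\sigma}}{2\Lambda}\chi_{\{|x-y|<r\}}.
\]
By \eqref{e:full} we have $K/2\leq\tilde K\leq K$. Since
$Lu=\tilde Lu+\delta M(u-A_ru)$, the equations for $u$ and $\tilde g$ read
\begin{align*}
 \D u+Mu+\tilde Lu&=(1-\delta)Mu+\delta MA_ru+f,\\
 \D\tilde g+M\tilde g&=(1-\delta)Mg+\delta MA_ru.
\end{align*}
The averages cancel when we subtract, so $e:=u-\tilde g$ satisfies
\[
 \D e+Me+\tilde L(e+\tilde g)=(1-\delta)M(u-g)+f.
\]
Lemma \ref{l:max}, applied with the kernel $\tilde K$, gives \eqref{e:step2}.
\end{proof}

\section{Proof of the H\"older regularity} \label{s:holder}
We first iterate Lemma \ref{l:step}, and then reduce \eqref{e:first} to the
setting of Section \ref{s:approx}.

\begin{lemma} \label{l:iterate}
Assume \eqref{e:full}, and let $u\in\V$ solve \eqref{e:u} with $\|u\|\leq1$ and
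$\|f\|\leq1$. There is $\beta>0$, depending only on $n,\sigma,\Lambda$, such
that after changing $u$ on a null set
\[
 |u(t,x)-u(s,y)|\leq C\left(|t-s|^\alpha+|x-y|^\sigma\right)^\beta
 \quad\text{in }Q.
\]
\end{lemma}

\begin{proof}
Let $0<\delta\leq1/2$ be chosen below. Put $\theta:=1-\delta/2$ and
$M_j:=\delta^{-2j}$, and let $r_j$ correspond to $M_j$ through \eqref{e:r}.
Define
\[
 g_0:=0,\qquad g_j:=P_{M_j}\big((1-\delta)g_{j-1}+\delta A_{r_j}u\big).
\]
We claim that for all $j\geq0$
\begin{equation} \label{e:induction}
 \|u-g_j\|\leq\theta^j,\qquad [g_j]\leq\delta^{3/2}\theta^j\sqrt{M_{j+1}}.
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then \eqref{e:step1} gives
\[
 [g_j]\leq C\delta^{3/2}\theta^{j-1}\sqrt{M_j}
 =C\delta\cdot\delta^{3/2}\theta^{j-1}\sqrt{M_{j+1}}.
\]
Since $1/M_j\leq\delta^2\theta^{j-1}$, inequality \eqref{e:step2} then gives
\[
 \|u-g_j\|\leq\left(1-\delta+\delta^2+C\delta^{3/2}\right)\theta^{j-1}.
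\]
We fix $\delta=\delta(n,\sigma,\Lambda)$ so small that $C\delta\leq\theta$ and
$\delta^2+C\delta^{3/2}\leq\delta/2$. This proves \eqref{e:induction}.

Crude bounds on $g_j$ now suffice. Each $g_j$ is the image under $P_{M_j}$ of a
convex combination, and $r_j$ decreases. So by induction and \eqref{e:average},
$\|g_j\|\leq1$ and the Lipschitz constant of $g_j$ in $x$ is at most
$C/r_j\leq CM_j^{1/\sigma}$. Together with Lemma \ref{l:resolvent} this gives
\[
 |g_j(t,x)-g_j(s,y)|\leq8M_jd+C(M_jd)^{1/\sigma},\qquad
 d:=|t-s|^\alpha+|x-y|^\sigma.
\]
By \eqref{e:induction} we may identify $u$ with the uniform limit of the
continuous functions $g_j$. If $d>1$, the lemma follows from $\|u\|\leq1$. If
$0<d\leq1$, choose $j\geq0$ with $\delta^{4j+4}<d\leq\delta^{4j}$. Then
$M_jd\leq\delta^{2j}$, so both $M_jd$ and $(M_jd)^{1/\sigma}$ are at most
$\delta^j\leq\theta^j$. Defining $\beta$ by $\delta^{4\beta}=\theta$, we
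conclude that
\[
 |u(t,x)-u(s,y)|\leq2\|u-g_j\|+C\theta^j\leq C\theta^{j+1}\leq Cd^{\beta}.
 \qedhere
\]
\end{proof}

\begin{theorem} \label{t:holder}
Let $K$ be measurable, symmetric and satisfy \eqref{e:elliptic}, and let $w$ be
a weak solution of \eqref{e:first} with $f$ and $w_0$ bounded. Then $w$ is
bounded and, after a change on a null set, locally H\"older continuous in
$(0,T)\times\R^n$. More precisely, for $0<\tau\leq s,t<T$ and $x,y\in\R^n$,
\[
 |w(t,x)-w(s,y)|\leq CW\left(|t-s|^\alpha+|x-y|^\sigma\right)^\beta,
\]
where $W:=(1+\tau^{-\alpha})(\|w\|+\|w_0\|)+\|f\|$. The constants $C$ and
$\beta>0$ depend only on $n,\sigma,\Lambda$.
\end{theorem}

\begin{proof}
We have $w\in\V$, either by definition or by Proposition \ref{p:bounded}. Where
$|x-y|>3$, replace $K$ by $|x-y|^{-n-\sigma}$. This changes $Lw$ by a function
bounded by $C\|w\|$, which we include in $f$. We may therefore assume
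\eqref{e:full}.

Take a smooth function $\eta(t)$ with $0\leq\eta\leq1$ and $|\eta'|\leq4/\tau$
that vanishes for $t\leq\tau/2$ and equals one for $t\geq\tau$. Applying
\eqref{e:marchaud} to $\eta w_\e$ and letting $\e\to0$, we find
\[
 \D(\eta w)=\eta\,\D w
 +c_\alpha\int_0^\infty\frac{\eta(t)-\eta(t-s)}{s^{1+\alpha}}\,w(t-s,x)\,ds.
\]
The absolute value of the last term is at most
\[
 c_\alpha\|w\|\int_0^\infty\frac{\min\{1,4s/\tau\}}{s^{1+\alpha}}\,ds
 =\frac{(4/\tau)^\alpha}{\Gamma(2-\alpha)}\|w\|\leq8\tau^{-\alpha}\|w\|.
\]
The term containing $w_0$ in \eqref{e:weak}, multiplied by $\eta$, is bounded by
$2\tau^{-\alpha}\|w_0\|$. Since $L(\eta w)=\eta Lw$, the function $\eta w$
solves \eqref{e:u} with a right hand side bounded by $CW$. If $W=0$ there is
nothing to prove. Otherwise we apply Lemma \ref{l:iterate} to $u:=\eta w/(CW)$.
\end{proof}

\begin{remark}
The proof also works for $\alpha=1$, the case of \cite{ccv11}. Then $I^0$ is the
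identity, \eqref{e:convex} is the chain rule, and the cut-off produces the term
$\eta'w$. On the other hand, Lemma \ref{l:step} depends on the jumps in space,
so it says nothing about second order equations. Like \cite{acv16}, we use the
equation in all of $\R^n$, and we do not recover the local estimates of
\cite{mxz24}.
\end{remark}

\section{Appendix}
The following standard bound is needed only if the solution is not assumed to be
bounded.

\begin{proposition} \label{p:bounded}
If $w\in L^2(0,T;H^{\sigma/2}(\R^n))$ satisfies \eqref{e:weak} with $f$ and
$w_0$ bounded, then almost everywhere
\[
 |w(t,x)|\leq b(t):=\left(\|w_0\|
 +\frac{t^\alpha\|f\|}{\Gamma(1+\alpha)}\right)\chi_{\{t>0\}}.
\]
\end{proposition}

\begin{proof}
For $t>0$ we have $\D b=\|w_0\|t^{-\alpha}/\Gamma(1-\alpha)+\|f\|$. Hence
$\D(w-b)\leq-Lw$ in $Q$, and $Lw\in L^2(0,T;H^{-\sigma/2}(\R^n))$. Fix $k>0$ and
let
\[
 v:=(w-b-k)_+,\qquad v^\e:=(w_\e-b_\e-k)_+,\qquad Y:=\int_{\R^n}v^2\,dx.
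\]
We have $0\leq v^\e\leq\min\{|w_\e|,w_\e^2/k\}$ and
$|\Delta_zv^\e|\leq|\Delta_zw_\e|$. Thus $v^\e(t)\in L^1\cap H^{\sigma/2}$, and
by density it is an admissible test function for the mollified inequality. The
same bounds show that $v^\e\to v$ strongly in $L^2(Q)$ and weakly in
$L^2(0,T;H^{\sigma/2}(\R^n))$. As in \eqref{e:chain}, it follows that
\[
 \tfrac12\,\D Y\leq-\B(w,v)\leq0 .
\]
So $I^{1-\alpha}Y$ is nonincreasing. It is also causal and nonnegative, and
therefore $Y=0$. Letting $k\to0$ gives $w\leq b$, and the same argument applies
to $-w$.
\end{proof}

\end{document}
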